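# Exact bilayer crystals of polar molecules in a single well

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that polar molecules with a dipolar interaction and an $r^{-6}$ core self-assemble into a bilayer crystal with one molecule per site. The molecules move in one harmonic well, closed by walls that the crystal does not touch. In an explicit range of low densities and confinements, two aligned triangular layers minimize the potential energy among all configurations, for arbitrarily large commensurate boxes. In the dilute limit the bilayer gives way to a monolayer when the ratio of confinement to interaction exceeds $\frac{15}{8}(5/4)^{2/3}$. At strong coupling, the bosonic ground state and the low-temperature Gibbs states have the local order of the bilayer, uniformly in the particle number.

## I. Introduction

Ultracold polar molecules combine a strong dipolar force with a tunable repulsive core [1]. They have been Bose condensed [2], and simulations predict that they can form monolayer crystals with one molecule per site [3].

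Most work on dipolar bilayers imposes the two planes from outside. In that geometry Lu *et al.* [4] compared several classical lattices and found aligned triangular layers to be the best of them. Quantum Monte Carlo finds a corresponding crystal of pairs [5]. When the vertical coordinate is free, the dipoles can instead form filaments [6], so even the number of layers has to be determined.

Zampronio, Ciardi and Cinti [7] recently reported a bilayer crystal that assembles itself in a single harmonic well. Their evidence comes from path-integral simulations of at most 180 molecules. The crystal appears on heating, at high density and very strong confinement, and its two layers are laterally shifted. We know of no proof that such a self-assembled bilayer is ever a ground state.

Planar crystallization has meanwhile become accessible to proof. The universal optimality of the triangular lattice, conjectured by Cohn and Kumar [8], was established in Ref. [9], and the equality case was settled in Ref. [10]. Planar point-energy results have since been applied to dilute droplets [11]. They do not directly cover molecules in a well, which move in three dimensions and attract each other.

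In this work we prove that a self-assembled bilayer crystal is the exact classical ground state for the interaction of Ref. [7]. There is no restriction on the size of the system or on the lateral arrangement of the competitors. We also locate the transition to a monolayer and show that the bilayer order survives weak quantum and thermal fluctuations, down to zero temperature. The setting differs from Ref. [7] in three respects: the density is low, the box has a finite height, and the quantum statement is asymptotic in the coupling. Our crystal is aligned, and we make no claim about the dense, shifted one.

Section II introduces the model and the main tool. Section III states and proves the results, and Section IV discusses their scope.

## II. System and methods

In the units of Ref. [7], $N$ bosonic molecules polarized along $z$ have the Hamiltonian

$$
H=-\frac12\sum_i\nabla_i^2+D\,E,\qquad E=\frac12\sideset{}{'}\sum_{i,j}u(\rho_{ij},|z_i-z_j|)+w\sum_i z_i^2 . \tag{1}
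$$

Here $D$ is the interaction strength, $w=\Omega_z/D$ is the relative confinement, $\rho_{ij}$ is the lateral distance, and

$$
u(\rho,\zeta)=\frac1{r^3}-\frac{3\zeta^2}{r^5}+\frac1{r^6}=\frac{r^2+1/r-3\zeta^2}{r^5},\qquad r^2=\rho^2+\zeta^2 . \tag{2}
$$

Let $\Lambda$ be the triangular lattice of spacing $a\ge20$. The system is periodic under a sublattice $\Gamma\subset\Lambda$ with $M$ sites per period. In a primed sum, the first index runs over one period and the second over all other members of the periodic extension. Vertically we impose

$$
|z_i|\le 3/5 , \tag{3}
$$

with Dirichlet conditions in the quantum problem. Sums over $\lambda$ run over $\Lambda\setminus\{0\}$. We use the standard value $\sum_\lambda|\lambda|^{-3}=11.034\ldots\,a^{-3}$.

The derivatives of the potential are

$$
\frac{\partial u}{\partial\rho^2}=-\frac{3(r^2+2/r-5\zeta^2)}{2r^7},\qquad
\frac{\partial u}{\partial\zeta^2}=-\frac{3(3r^2+2/r-5\zeta^2)}{2r^7}. \tag{4}
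$$

Set $\zeta_0=2^{-1/3}=0.7937\ldots$. Three facts follow from Eqs. (2) and (4).

- (F1) $u\ge0$ for $\zeta\le\zeta_0$, strictly if $\zeta<\zeta_0$, because $r^2+1/r\ge3\zeta_0^2$.
- (F2) For $\zeta\le3/5$, $u$ decreases in both variables, because $r^2+2/r\ge3$.
- (F3) Where $u\le0$, the numerator $3\zeta^2-r^2-1/r$ of $-u$ decreases with $\rho$, because $r\ge\zeta_0$.

A vertical pair of length $\zeta$ centered in the well has energy

$$
J(\zeta)=v(\zeta)+\tfrac12w\zeta^2,\qquad v(\zeta)=u(0,\zeta)=(\zeta^{-3}-1)^2-1 .
$$

It binds when $w$ is below

$$
w_c=\max_\zeta\frac{-2v(\zeta)}{\zeta^2}=\frac{15}{8}\Big(\frac54\Big)^{2/3}=2.1757\ldots , \tag{5}
$$

where the maximum is attained at $h_c=(4/5)^{1/3}$.

The *bilayer crystal* has $N=2M$ molecules, on the sites of $\Lambda\times\{\pm h/2\}$. Its energy is

$$
E_B=M\Big[J(h)+\frac12\sum_\lambda W(|\lambda|)\Big],\qquad W(\rho)=2u(\rho,0)+2u(\rho,h).
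$$

The layer distance $h$ is fixed by force balance,

$$
J'(h)=m,\qquad m=-\sum_\lambda\partial_\zeta u(|\lambda|,h). \tag{6}
$$

Equation (4) gives $0<m\le100/a^5$ for $0.92\le h\le1$. For $1\le w\le w_c$ we have $J'(0.92)<0$ and $J'(1)=w>m$. Hence Eq. (6) has a root $h\in(0.92,1)$, which we fix.

Our method rests on a decomposition into lateral Gaussians,

$$
u(\rho,\zeta)=\int_0^\infty k_t(\zeta)e^{-t\rho^2}dt,\qquad
k_t(\zeta)=2\sqrt{t/\pi}\,(1+\gamma-2t\zeta^2)e^{-t\zeta^2},
$$

where $\gamma=\sqrt\pi\,t^{3/2}/4$. Although $k_t$ changes sign, the weight $K_t=2k_t(0)+2k_t(h)$ of $W$ does not. With $x=th^2$, define

$$
b_t=\frac{k_t'(h)}{K_t}=-\frac{x(3+\gamma-2x)e^{-x}}{h\,[1+\gamma+(1+\gamma-2x)e^{-x}]}.
$$

Since $(1-2x)e^{-x}\ge-2e^{-3/2}$, the square bracket exceeds $0.553(1+\gamma)$. Both $|x(3-2x)|e^{-x}$ and $xe^{-x}$ are at most $e^{-1/2}$. Therefore

$$
0<K_t\le4k_t(0),\qquad |b_t|<1.2 . \tag{7}
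$$

We use the following result from the computer-assisted preprint [9, Lemma 6.2], also restated in Ref. [10]. *For each $t>0$ there is a real radial Schwartz function $f_t$ on $\mathbb R^2$ with $f_t(\mathbf x)\le e^{-t|\mathbf x|^2}$ and $\hat f_t\ge0$. It equals the Gaussian on $\Lambda\setminus\{0\}$, and $\hat f_t$ vanishes at the nonzero reciprocal lattice vectors.*

It yields a weighted form of the linear programming bound of Ref. [8]. Let

$$
\theta_t=\sum_\lambda e^{-t|\lambda|^2},\qquad p_t=\sum_\lambda t|\lambda|^2e^{-t|\lambda|^2}.
$$

**Lemma 1.** *We have $p_t\ge\theta_t$. For any $\Gamma$-periodic planar set with $M'$ points per period, mutual distances $d_{\alpha\beta}$ and weights $1+y_\alpha\ge0$,*

$$
\sideset{}{'}\sum_{\alpha,\beta}(1+y_\alpha)(1+y_\beta)e^{-td_{\alpha\beta}^2}\ge M\theta_t-(M-M')(p_t+\theta_t)+2\theta_t\sum_\alpha y_\alpha-(p_t-\theta_t)\sum_\alpha y_\alpha^2 . \tag{8}
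$$

*Proof.* Let $\sigma$ be the density of $\Lambda$. Poisson summation on the dilated lattice $\tau\Lambda$ gives

$$
\sum_\lambda e^{-t\tau^2|\lambda|^2}\ge\sigma\tau^{-2}\hat f_t(0)-f_t(0),
$$

with equality at $\tau=1$. Comparing derivatives and values there, we get $\sigma\hat f_t(0)=p_t$ and $f_t(0)=p_t-\theta_t$. The latter is nonnegative because $\hat f_t\ge0$.

Now replace the Gaussian in Eq. (8) by $f_t$, apply Poisson summation on $\Gamma$, and keep only the zero mode. With $Y=\sum_\alpha(1+y_\alpha)$, this gives the lower bound $p_tY^2/M-(p_t-\theta_t)\sum_\alpha(1+y_\alpha)^2$. Inserting $Y^2/M\ge2Y-M$ proves Eq. (8). ∎

To measure order, call a molecule *$(R,\varepsilon)$-crystalline* if some laterally translated and rotated copy of the bilayer crystal matches its surroundings. This means that, within lateral distance $R$, every molecule is within $\varepsilon$ of a site and every site has exactly one molecule within $\varepsilon$.

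## III. Results

All three statements concern Eq. (1) in the box (3), for any $\Gamma\subset\Lambda$.

**Theorem 1 (bilayer).** *Let $N=2M$ and*

$$
a\ge20,\qquad 1\le w\le w_c-140/a^3 . \tag{9}
$$

*Every configuration has $E\ge E_B$. Equality holds only for the bilayer crystal, up to lateral rigid motions.*

**Theorem 2 (monolayer).** *There is an absolute constant $a_1$ such that, for $N=M$, $a\ge a_1$ and $w\ge w_c+90/a^3$, the only minimizers of $E$ are flat triangular lattices at $z=0$.*

At a small fixed areal density $\bar n$, the change from two layers to one therefore occurs at $\Omega_z/D=w_c+O(\bar n^{3/2})$.

**Theorem 3 (quantum and thermal states).** *Fix $a$ and $w$ as in Eq. (9), and let $N=2M$ and $D\ge1$. In a bosonic ground state ($T=0$), or in the canonical Gibbs state at temperature $T$,*

$$
0\le\frac{\langle E\rangle-E_B}{N}\le C\vartheta,\qquad \vartheta=\frac1{\sqrt D}+\frac{T\ln(2+T)}{D}, \tag{10}
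$$

*where $C$ depends only on $a$. For every $R$ and $\varepsilon$, the expected fraction of $(R,\varepsilon)$-crystalline molecules tends to one as $\vartheta\to0$, uniformly in $\Gamma$ and hence in $N$.*

The proofs first split an arbitrary configuration into dimers and unpaired molecules. We then apply Lemma 1 to the dimers, absorbing their changes of length into the weights.

**Pairing.** Call two molecules *tight* if $\rho\le1/2$ and $\zeta\ge\zeta_0$. By any fixed rule, choose a maximal periodic family of disjoint tight pairs and call them *dimers*. The other molecules are *loose*. By maximality, no two loose molecules are tight.

**Lemma 2.** *The total interaction of a dimer with any third molecule is nonnegative. It is at least $0.0075$ if that molecule is within lateral distance $5$ of both members.*

*Proof.* The members of a dimer lie on opposite sides of $z=0$, so one of them is within vertical distance $3/5$ of the third molecule. If neither pair energy is negative, both claims follow from (F2) and $u(5,3/5)>0.0075$.

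Suppose that one member, at lateral distance $\rho$, has negative pair energy with the third molecule. By (F1), the third molecule and the other member are within vertical distance $6/5-\zeta_0<0.41$ of each other. By (F2), the total interaction is at least

$$
u(\rho+\tfrac12,\,0.41)-A(\rho),\qquad A(\rho)=\max_{\zeta\le6/5}\max\{-u(\rho,\zeta),0\}.
$$

The function $A$ is nonincreasing by (F3). The identity

$$
-u=1-(r^{-3}-1)^2-3\rho^2r^{-5} \tag{11}
$$

gives $A\le1$. The inequality of arithmetic and geometric means gives $3r^{-5}+2(5/6)^5\ge5(5/6)^2r^{-3}$. Hence

$$
-u(\tfrac12,\zeta)\le1.132\,r^{-3}-r^{-6}+0.201<0.53 .
$$

For $\rho\ge0.7$ and $\zeta\le6/5$, Eq. (4) gives $\partial u/\partial\zeta^2<0$, so the maximum defining $A$ is at $\zeta=6/5$. In particular $A(\rho)=0$ for $\rho\ge1.55$. Evaluating Eq. (2) at the endpoints of five intervals gives:

| Range of $\rho$ | $A(\rho)$ is at most | $u(\rho+\frac12,0.41)$ is at least |
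|---|---|---|
| $[0,\,0.5]$ | 1 | 1.07 |
| $[0.5,\,0.7]$ | 0.53 | 0.57 |
| $[0.7,\,0.9]$ | 0.33 | 0.34 |
| $[0.9,\,1.1]$ | 0.19 | 0.23 |
| $[1.1,\,1.55]$ | 0.093 | 0.108 |

Each difference is at least $0.01$. ∎

Loose molecules can still attract each other. We control them with a positive-definite comparison kernel, as in the theory of thermodynamic stability [12]. Set

$$
g(\rho)=(1+\rho^2/2)^{-5/2},\qquad S=u(\rho,|z-z'|)-\tfrac{10}{3}\,zz'g(\rho).
$$

**Lemma 3.** *We have $S>0$ whenever $\rho\ge1/2$ or $|z-z'|\le\zeta_0$. Any periodic set of loose molecules has energy at least*

$$
\Big(w-\frac53\Big)\sum_i z_i^2+\frac12\sideset{}{'}\sum_{i,j}S_{ij}. \tag{12}
$$

*Proof.* If $zz'\ge0$, then $\zeta=|z-z'|\le3/5$ and $\frac{10}3zz'\le1.2$. Maximizing $r^3(1.64+r^2)^{-5/2}$ over $r$ gives

$$
1.2\,g\,r^5\le\frac{1.2\cdot2^{5/2}\,r^5}{(1.64+r^2)^{5/2}}\le0.77\,r^2 .
$$

Thus $r^5S\ge0.23r^2+1/r-1.08>0$, since $0.23r^2+1/r>1.15$.

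If $zz'<0$, only $u<0$ needs attention, and then $\zeta>\zeta_0$ and $\rho\ge1/2$. By (F3) and $\zeta^2<2$, the ratio $-u/g$ decreases with $\rho$. Also $|zz'|\ge0.6(\zeta-0.6)$ and $2g(\frac12)>1.489$. It therefore suffices to show that

$$
-u(\tfrac12,\zeta)<1.489\,(\zeta-0.6).
$$

For $\zeta\ge1$ this follows from $A(\frac12)<0.53$. For $\zeta_0\le\zeta\le1$, Eq. (11) bounds the left side by the concave function $1-\frac34(\zeta^2+\frac14)^{-5/2}$. Its tangent at $\zeta=1$ gives the bound $0.571+1.7(\zeta-1)$, which is enough.

Finally, $g$ is a positive mixture of Gaussians with $g(0)=1$, so $\sum_{i,j}'z_iz_jg(\rho_{ij})\ge-\sum_iz_i^2$. This proves Eq. (12). ∎

**One dimer.** Write the positions of its members as $(\mathbf X\pm\mathbf s/2,\;c\pm\zeta/2)$, and let $\eta=\zeta-h$. Then $|\mathbf s|\le1/2$ and $|\eta|\le0.28$. Its own energy is $e=u(|\mathbf s|,\zeta)+w(2c^2+\zeta^2/2)$.

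**Lemma 4.** *For tight pairs, $u(|\mathbf s|,\zeta)\ge v(\zeta)$. Under Eq. (9),*

$$
e\ge J(h)+m\eta+2wc^2+3\eta^2+\tfrac14|\mathbf s|^2 . \tag{13}
$$

*Proof.* The factor $5\zeta^2-r^2-2/r$ in $\partial u/\partial\rho^2$ is concave in $r$. For $\rho\le1/2$ it is therefore at least

$$
\min\big\{4\zeta^2-2/\zeta,\;\;4\zeta^2-\tfrac14-2(\zeta^2+\tfrac14)^{-1/2}\big\}.
$$

This minimum increases with $\zeta$. It is zero at $\zeta_0$, exceeds $0.53$ at $0.85$, and exceeds $1.96$ at $1$. We have $r^2\le5/4$ for $\zeta\le1$ and $r\le1.3$ otherwise. Hence $\partial u/\partial\rho^2\ge0$ for all tight pairs, and $\partial u/\partial\rho^2\ge1/4$ when $\zeta\ge0.85$.

By Eq. (6) and Taylor's formula,

$$
J(\zeta)-J(h)-m\eta\ge B(\zeta,h)\,\eta^2,\qquad B(\zeta,h)=\int_0^1(1-\tau)\,v''(h+\tau\eta)\,d\tau .
$$

Since $v''$ decreases on $(0,1.4)$, $B$ decreases in both arguments. Moreover $B(\zeta,1)=(\zeta^{-3}-1)^2/(\zeta-1)^2$. Thus $B\ge B(1.2,1)>4.4$, which proves Eq. (13) for $\zeta\ge0.85$.

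For $\zeta<0.85$ we have $B\ge B(0.85,1)>17.5$ and $|\eta|>0.07$. Then $(B-3)\eta^2>1/16\ge|\mathbf s|^2/4$, and Eq. (13) holds again. ∎

Minimizing Eq. (13) over $\eta$ shows that every dimer satisfies

$$
e\ge J(h)-m^2/12 . \tag{14}
$$

**Proof of Theorem 1.** Call a dimer *crowded* if the lateral center $\mathbf X$ of another dimer is within distance $4.5$ of its own. Call it *separated* otherwise. Let there be $M'$ separated dimers, labeled by $\alpha$ and $\beta$. The remaining molecules are *defects*, and their number is $N_d=2(M-M')$.

Disks of radius $2.25$ around separated centers are disjoint. So at most $4x^2+4x$ other such centers lie within distance $4.5x$ of a given one. Integration by parts gives

$$
\sum_\beta d_{\alpha\beta}^{-5}\le\frac{35}{3\cdot4.5^5}<0.0064,\qquad
\sum_\beta d_{\alpha\beta}^{-3}\le\frac{18}{4.5^3}<0.198 . \tag{15}
$$

Consider the interaction $I_{\alpha\beta}$ of two separated dimers at center distance $d$. Expand its four terms about the positions $(\mathbf X,\pm h/2)$. The terms linear in $\mathbf s$ and $c$ cancel, because $u$ is even in the vertical separation. The remaining linear term is $(\eta_\alpha+\eta_\beta)\,\partial_\zeta u(d,h)$.

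To bound the remainder, write $u=r^{-6}-\partial_z^2r^{-1}$. The fourth derivative of $1/r$ along a unit vector is $24/r^5$ times a Legendre polynomial, so its modulus is at most $24/r^5$. Mixed fourth derivatives obey the same bound, by Banach's theorem that a symmetric multilinear form on a Euclidean space attains its norm on the diagonal [13].

Along the expansion path $r\ge d-\frac12\ge8d/9$. Every second directional derivative of $u$ is therefore at least $-24r^{-5}-6r^{-8}\ge-43.6\,d^{-5}$. The squared displacements of the four relative vectors sum to at most $Q_\alpha+Q_\beta$, where $Q=8c^2+|\mathbf s|^2+\eta^2$. Thus

$$
I_{\alpha\beta}\ge\int_0^\infty K_t\,(1+b_t\eta_\alpha+b_t\eta_\beta)\,e^{-td^2}dt-21.8\,d^{-5}(Q_\alpha+Q_\beta). \tag{16}
$$

Replace $1+b_t\eta_\alpha+b_t\eta_\beta$ by $(1+b_t\eta_\alpha)(1+b_t\eta_\beta)$. By Eq. (7), this costs at most $0.72\,W(d)(\eta_\alpha^2+\eta_\beta^2)$, and $W(d)\le4.05\,d^{-3}$.

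The weights $1+b_t\eta_\alpha$ are positive, so Lemma 1 applies with $y_\alpha=b_t\eta_\alpha$. Let $\Delta\ge0$ be the difference between the two sides of Eq. (8), integrated against $K_t\,dt/2$. The coefficients that arise are $\int K_tb_t\theta_t\,dt=-m$ and

$$
\nu=\frac12\int_0^\infty K_t(p_t+\theta_t)\,dt\le\sum_\lambda\Big(\frac5{|\lambda|^3}+\frac8{|\lambda|^6}\Big)\le\frac{56}{a^3}.
$$

Summing Eq. (16) with the help of Eq. (15), we find

$$
\frac12\sideset{}{'}\sum_{\alpha,\beta}I_{\alpha\beta}\ge\frac M2\sum_\lambda W-(M-M')\nu+\Delta-\sum_\alpha\Big[m\eta_\alpha+0.14\,Q_\alpha+(0.58+1.44\nu)\eta_\alpha^2\Big].
$$

Now add Eq. (13) for each separated dimer. The terms $m\eta_\alpha$ cancel exactly, and the stiffness in Eq. (13) exceeds the quadratic losses. The separated dimers thus have total energy at least

$$
E_B-\frac{N_d}{2}\,[J(h)+\nu]+\frac1{10}\sum_\alpha\big(c_\alpha^2+|\mathbf s_\alpha|^2+\eta_\alpha^2\big)+\Delta . \tag{17}
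$$

By Lemma 2 we may drop the interactions between separated dimers and defects, and those between crowded dimers and loose molecules. It remains to show that each defect contributes more than $[J(h)+\nu]/2$.

*Crowded dimers.* Two dimers whose centers are within $4.5$ repel with energy at least $2\times0.0075$, by Lemma 2. Give half of this to each. By Eq. (14), a crowded dimer then exceeds $J(h)+\nu$ by at least $0.0075-\nu-m^2/12>2/a^3$.

*Loose molecules, $w\ge5/3$.* Their energy is nonnegative by Lemma 3. Equation (14), applied to a centered vertical pair of length $h_c$, gives

$$
J(h)\le-\tfrac12h_c^2(w_c-w)+m^2/12\le-60/a^3 .
$$

The excess per loose molecule is therefore at least $2/a^3$.

*Loose molecules, $1\le w\le5/3$.* Lemma 3 gives at least $-0.36(5/3-w)$ per molecule. Equation (14) for a pair of length $1$ gives $J(h)\le w/2-1+m^2/12$. The excess per molecule is at least $0.11w-0.104>1/a^3$.

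Combining these bounds with Eq. (17), every configuration satisfies

$$
E-E_B\ \ge\ \frac{N_d}{a^3}+\frac1{10}\sum_\alpha\big(c_\alpha^2+|\mathbf s_\alpha|^2+\eta_\alpha^2\big)+\Delta . \tag{18}
$$

If $E=E_B$, there are no defects, and all dimers are vertical, centered and of length $h$. Since $\Delta=0$ and $K_t>0$, their centers have the Gaussian energy of $\Lambda$ for every $t$. A periodic set with this property and with the density of $\Lambda$ is congruent to $\Lambda$ [10]. ∎

**Proof of Theorem 2.** Use the same pairing. By Lemma 2 we may drop all interactions of dimers with other molecules. By Lemma 4 and Eq. (5), each dimer has energy at least $\frac12\zeta_0^2(w-w_c)>28/a^3$.

Call a loose molecule *isolated* if no other loose molecule is within lateral distance $4.5$. Isolated and nonisolated molecules repel, since $A(4.5)=0$, so we drop their interaction too.

By Lemma 3 and compactness, $S$ is at least an absolute constant $S_0>0$ on non-tight pairs with $\rho\le4.5$. By Eq. (12), the nonisolated loose molecules contribute at least $S_0/2$ each. This exceeds $14/a^3$ for large $a$.

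For two isolated molecules, Eq. (4) gives $u(d,\zeta)\ge u(d,0)-4.6\,\zeta^2d^{-5}$. By Eq. (15), the total error is at most $0.06\sum z_i^2$. Now integrate Eq. (8), with $y_\alpha=0$, against $k_t(0)\,dt/2$. The $M'$ isolated molecules have energy at least

$$
\frac M2\sum_\lambda u(|\lambda|,0)-\frac{14}{a^3}(M-M')+(w-0.06)\sum z_i^2 .
$$

The first term is the energy of the flat triangular lattice. Each of the other $M-M'$ molecules contributes more than $14/a^3$. A minimizer therefore consists of isolated molecules at $z=0$, with equality in Eq. (8) for all $t$. Reference [10] again identifies it. ∎

**Proof of Theorem 3.** Place a smooth normalized orbital of radius $\delta=D^{-1/4}/10$ on each crystal site, and symmetrize the product. The supports are disjoint and lie in the box. The kinetic energy is $O(N\delta^{-2})$.

The crystal is an interior minimizer of $E$, and on these supports the second derivatives of $u$ have bounded lattice sums. Hence $E-E_B=O(N\delta^2)$ there. The ground-state energy, and with it the free energy $F$, is at most $DE_B+CN\sqrt D$. This proves Eq. (10) at $T=0$.

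For $T>0$, the Gibbs variational principle gives $F\ge D\langle E\rangle+F_0$, where $F_0$ is the free energy of $N$ ideal bosons in the box. The one-particle partition function obeys $Z_1\le CN(1+T)^{3/2}$, by Poisson summation and $\Gamma\subset\Lambda$. Comparison with the grand-canonical ensemble at fugacity $x\le1/2$ gives

$$
e^{-F_0/T}\le x^{-N}e^{2xZ_1}.
$$

Taking $x=(2+T)^{-3/2}$ yields $-F_0\le CNT\ln(2+T)$, and Eq. (10) follows.

Now take any sequence of systems with $\vartheta\to0$. By Eq. (18), the expectations of $N_d/M$, of $\Delta/M$ and of the mean square deformation tend to zero. Let $\mu$ be the expected distance distribution of the separated dimers,

$$
\int\phi\,d\mu=\frac1M\Big\langle\sideset{}{'}\sum_{\alpha,\beta}\phi(d_{\alpha\beta})\Big\rangle .
$$

It is supported in $[4.5,\infty)$, and packing gives $\mu([0,L])\le CL^2$. Every subsequence therefore has a further subsequence converging vaguely to some $\mu_\infty$. The integrals of $W$ and of Gaussians converge along it.

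The definition of $\Delta$, together with Eqs. (7) and (15), gives

$$
\sideset{}{'}\sum_{\alpha,\beta}W(d_{\alpha\beta})\le M\sum_\lambda W(|\lambda|)+2\Delta+C\sum_\alpha|\eta_\alpha| .
$$

Hence $\int W\,d\mu_\infty\le\sum_\lambda W$. On the other hand, Eq. (8) with $y_\alpha=0$ gives $\int e^{-td^2}d\mu_\infty\ge\theta_t$ for every $t$. Since $K_t>0$, all these inequalities are equalities. Uniqueness of the Laplace transform then gives $\mu_\infty=\sum_\lambda\delta_{|\lambda|}$.

Call two separated dimers *neighbors* if their distance is at most $3a/2$, and fix a small $\varepsilon'$. The mean number of neighbors tends to six. For all but a vanishing fraction of dimers, every neighbor is at a distance within $\varepsilon'$ of $a$.

If a dimer and all its neighbors have this property, the angles between neighbors are at least $60^\circ-O(\varepsilon')$. It then has at most six neighbors. Every separated dimer has a bounded number of neighbors, so all but a vanishing fraction have exactly six. These form a regular hexagon up to $O(\varepsilon')$.

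Each exceptional dimer, each dimer deformed by more than $\varepsilon'$, and each defect lies within distance $R+3a$ of a bounded number of separated dimers. Almost all separated dimers thus have none of these nearby. Around such a dimer the hexagons fit together into a patch of $\Lambda$ covering radius $R$, with error $O_R(\varepsilon')$. An additional dimer inside the patch would violate the distance condition. Choosing $\varepsilon'$ small completes the proof. ∎

## IV. Discussion

We have shown that changing the confinement at fixed interaction takes the classical ground state from one triangular layer to two. In the dilute limit the threshold is the two-body binding threshold (5). At $a=20$ the proved bilayer window is $1\le\Omega_z/D\le2.158$, for any number of cells. At strong coupling the order needs no heating, since it is already present at $T=0$. Equation (18) also bounds the cost of defects: each loose or crowded molecule raises the potential energy by at least $D/a^3$.

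For orientation, take the length unit of $73$ nm quoted for NaCs in Ref. [7]. The layers are then about $70$ nm apart, the lattice spacing is at least $1.46\ \mu$m, and the walls are at $\pm44$ nm. The density is below $0.006$ in reduced units, compared with $2.31$ in Ref. [7], whose bilayer has $\Omega_z/D\approx57$.

The results have two further limits. First, Theorem 3 does not certify a particular coupling such as $D=35$. It concerns order on each fixed length scale, and says nothing about infinite-range order or superfluidity.

Second, the walls are used in Lemmas 2 and 3, where they prevent a third molecule from binding above a dimer. For the untruncated harmonic well, Theorem 1 shows that the crystal is stable against arbitrary lateral rearrangements combined with vertical displacements of up to $0.1$. We have not proved that it also beats configurations reaching beyond $|z|=3/5$. That would require a sharp lower bound on the energy of longer chains and their aggregates.
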